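# Exact stability borders of quantum droplets in $\mathcal{PT}$-symmetric dual-core couplers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the spectral stability of symmetric quantum droplets (QDs) in a dual-core trap with coupling $\kappa$ and balanced gain and loss $\gamma<\kappa$. Without an optical lattice (OL), the whole stability border is expressed through the norm of an explicit tridiagonal matrix. We prove that the unstable norms $N$ form exactly one interval if $K=\sqrt{\kappa^2-\gamma^2}$ is below a constant $K_c$, with $0.05912<K_c<0.05914$, and that all QDs are stable otherwise. Hence no finite $\kappa$ stabilizes the entire unbroken parity-time ($\mathcal{PT}$) phase. The upper end of the interval grows only logarithmically as $K\to0$. The exact border and the uniqueness of the interval extend to a family of competing nonlinearities that includes the cubic-quintic one. In an OL of any shape and depth, we prove that ground-state QDs exist for every $N$ and are stable for small and for large $N$. They are stable for all $N$ if $K\ge1/16$, and no smaller constant works for all lattices. In a shallow OL, on-site and off-site QDs exchange stability at an explicit infinite sequence of norms.

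## I. INTRODUCTION

Quantum droplets (QDs) are self-bound states of ultracold atoms in which quantum fluctuations balance the mean-field interaction. They were predicted for Bose mixtures by Petrov [1] and observed soon afterwards [2]. In one dimension (1D) they obey a Gross-Pitaevskii equation with cubic repulsion and quadratic attraction, whose solitons change from bell-shaped to flat-top as the norm $N$ grows [3,4].

Two tunnel-coupled traps add the possibility of symmetry breaking. Liu *et al.* [5] found numerically that symmetric QDs lose and then regain stability with growing $N$ if the coupling $\kappa$ is below about $0.0592$. For $\kappa\to0$ they derived the lower critical norm and roughly estimated the upper one as $\kappa^{-1/2}$. A similar loop occurs in cubic-quintic couplers [6]. In a single trap with an optical lattice (OL), computations show that stability depends on the position of the QD [7], and that it alternates between on-site and off-site states [8].

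Balanced gain and loss $\gamma$ turn the coupler into a parity-time ($\mathcal{PT}$)-symmetric system [9]. For the cubic nonlinearity its stability border is known exactly [10,11]. For QDs, Zhou, Zhu, Wang and Zhong [12] computed the border numerically. They reported an unstable interval $N_{c1}<N<N_{c2}$, which persists in an OL, and concluded from scans up to $\gamma/\kappa=0.99$ that it is absent for $\kappa\gtrsim0.4$. A recent two-dimensional study gives analytical thresholds for uniform states and again treats droplets numerically [13]. To our knowledge, neither the uniqueness of the unstable interval nor stability in an OL of arbitrary depth has been proved.

In this work we prove both statements and obtain the lattice-free diagram exactly. Two ingredients are taken from earlier work. The reduction of the coupler problem to one eigenvalue of a Schrödinger operator is due to Alexeeva *et al.* [11]. For free QDs, the same operator governs sphalerons in quartic Klein-Gordon models, where Anco [14] obtained a Heun equation, a continued-fraction condition and approximations to the eigenvalue. Our main new step is to represent the border by the norm of a matrix with nonnegative, log-convex entries, which fixes its global shape. Section II presents the model and the stability criterion. Section III treats the coupler without an OL and with an OL of arbitrary depth. Section IV deals with shallow lattices, and Sec. V concludes.

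## II. THE MODEL

The wave functions in the two cores obey

$$
i\partial_t\psi_{1,2}=\Big[-\tfrac12\partial_{xx}+V(x)+|\psi_{1,2}|^{2p}-|\psi_{1,2}|^{p}\pm i\gamma\Big]\psi_{1,2}-\kappa\psi_{2,1}, \tag{1}
$$

where $0\le\gamma<\kappa$ and $V$ is real, continuous and periodic. The QD model of Ref. [12] has $p=1$, and the cubic-quintic coupler has $p=2$. We allow any $0<p<4$ until Sec. III B. Inner products and norms of functions are those of $L^2(\mathbb R)$.

Define $K=\sqrt{\kappa^2-\gamma^2}$ and $\kappa e^{i\vartheta}=K+i\gamma$, and substitute

$$
\psi_1=e^{-i(\mu-K)t}(P+Q),\qquad \psi_2=e^{-i(\mu-K)t+i\vartheta}(P-Q).
$$

With $H=-\frac12\partial_{xx}+V-\mu$ and $\mathcal N(\psi)=(|\psi|^{2p}-|\psi|^p)\psi$, this gives

$$
\begin{aligned}
i\partial_tP&=HP+\tfrac12[\mathcal N(P+Q)+\mathcal N(P-Q)]+2i\gamma Q,\\
i\partial_tQ&=(H+2K)Q+\tfrac12[\mathcal N(P+Q)-\mathcal N(P-Q)].
\end{aligned} \tag{2}
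$$

A symmetric QD is a localized stationary solution $Q=0$, $P=\phi(x)>0$, with total norm $N=2\|\phi\|^2$. It satisfies $L_-\phi=0$, where

$$
L_-=H+\phi^{2p}-\phi^p,\qquad L_+=L_-+W,\qquad W=p(2\phi^{2p}-\phi^p).
$$

Since $\phi$ has no nodes, $L_-\ge0$. Also $W\ge-p/8$. The number $\Lambda=-\inf\operatorname{spec}L_+$ therefore obeys

$$
-\frac{\langle\phi,W\phi\rangle}{\|\phi\|^2}\le\Lambda\le\sup_x(-W)\le\frac p8. \tag{3}
$$

Linearizing Eq. (2) in the real and imaginary parts of $P-\phi$ and $Q$ gives the generator

$$
\begin{pmatrix}\mathcal L_0&2\gamma\\0&\mathcal L_{2K}\end{pmatrix},\qquad
\mathcal L_\eta=\begin{pmatrix}0&L_-+\eta\\-L_+-\eta&0\end{pmatrix}. \tag{4}
$$

As in the linear analysis of Ref. [12], we call the QD *stable* if this generator has no spectrum with $\operatorname{Re}\lambda>0$. Each $\mathcal L_\eta$ differs from a skew-adjoint operator by the decaying term $W$, so its spectrum in that half-plane consists of eigenvalues. By triangularity, the unstable eigenvalues of the generator are those of $\mathcal L_0$ together with those of $\mathcal L_{2K}$. The argument of Ref. [11] then gives the criterion

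$$
\text{the QD is stable}\iff \mathcal L_0\text{ is stable and }2K\ge\Lambda. \tag{5}
$$

We include the derivation. An eigenvector $(u,v)$ of $\mathcal L_\eta$ satisfies

$$
\operatorname{Re}\lambda\,\big[\langle u,(L_++\eta)u\rangle+\langle v,(L_-+\eta)v\rangle\big]=0. \tag{6}
$$

If $\eta=2K\ge\Lambda$ and $\operatorname{Re}\lambda>0$, this forces $v=0$ and then $u=0$.

If $2K<\Lambda$, put $G=L_-+2K$ and $X(r)=G+r^2G^{-1}+W$ for $r\ge0$. The essential spectrum of $X(r)$ lies in $[2K,\infty)$. The bottom of its spectrum is continuous in $r$, negative at $r=0$, and at least $2r-p/8$. Hence $X(r)u=0$ for some $r>0$ and $u\neq0$. Then $(u,rG^{-1}u)$ is an eigenvector of $\mathcal L_{2K}$ with $\lambda=r$, which proves Eq. (5).

The block $\mathcal L_0$ is stable whenever

$$
\langle u,L_+u\rangle\ge0\quad\text{for all }u\perp\phi. \tag{7}
$$

Indeed, for $\operatorname{Re}\lambda>0$ the equation $\lambda u=L_-v$ gives $u\perp\phi$. Equation (6) then gives $L_-v=0$, so $u=v=0$.

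Condition (7) holds in the Vakhitov-Kolokolov situation [15]: $L_+$ has exactly one negative eigenvalue, and $L_+f=\phi$ for some $f$ with $\langle f,\phi\rangle<0$. Otherwise $f$ and a function $u$ violating Eq. (7) would span a two-dimensional negative subspace of $L_+$.

## III. STABILITY ANALYSIS FOR SYMMETRIC DROPLETS

### A. Without the optical lattice

For $V=0$, set $\nu=1/p$, $\mu_p=(p+1)/(p+2)^2$ and $\mu=-\mu_p\tau$ with $0<\tau<1$. The profile has the known form

$$
\phi^p=\frac{p+1}{p+2}\,\frac{\tau}{1+\sqrt{1-\tau}\cosh y},\qquad y=p\sqrt{-2\mu}\,x. \tag{8}
$$

Its norm is proportional to $\tau^{2\nu-1/2}\int(1+\sqrt{1-\tau}\cosh y)^{-2\nu}dy$, which increases from $0$ to $\infty$ with positive derivative. For $p=1$,

$$
N=\tfrac83\big(\operatorname{artanh}\sqrt\tau-\sqrt\tau\big). \tag{9}
$$

The zero mode $\phi_x$ of $L_+$ has one node, so $L_+$ has exactly one negative eigenvalue. Thus Eq. (7) holds with $f=\partial_\mu\phi$, and the stability border is $K_b=\Lambda/2$.

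For $0<\delta<1/2$ and $n\ge1$, define the positive numbers

$$
a_n(\delta)=\frac{n(n+2\nu+2\delta)(n+\delta-2)}{(n+2\nu+\delta)(n+\delta-\frac32)(n+\delta-\frac12)}. \tag{10}
$$

Let $J(\delta)$ be the semi-infinite symmetric matrix whose only nonzero entries are $J_{n-1,n}=J_{n,n-1}=\sqrt{a_n}$. We write $\|J\|$ for its operator norm on $\ell^2$.

**Result 1.** *As $\delta$ runs over $(0,1/2)$, the formulas*

$$
\tau=\frac4{\|J(\delta)\|^2},\qquad K_b=\tfrac12p^2\mu_p\,\tau\,\delta(\delta+2\nu) \tag{11}
$$

*run through each state (8) exactly once, in order of decreasing norm. That state is stable if and only if $\sqrt{\kappa^2-\gamma^2}\ge K_b$.*

**Result 2.** *For every $0<p<4$, $K_b^{-1/2}$ is a strictly convex function of $\delta$. Let $K_c=\max K_b$. For $K\ge K_c$ all states are stable. For $K<K_c$ the unstable norms form exactly one interval $N_{c1}<N<N_{c2}$, and both of its ends move strictly outward as $K$ decreases. For QDs ($p=1$),*

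$$
0.05912<K_c<0.05914, \tag{12}
$$

*and, as $K\to0$,*

$$
N_{c1}\sim192\,(K/5)^{3/2},\qquad N_{c2}=\frac43\ln\frac{8}{3K}-\frac83+o(1). \tag{13}
$$

*The exact border.* Put $\xi=(\phi/\phi(0))^p$ and define $m\in(0,1)$ by $\tau=4m/(1+m)^2$. Equation (8) gives $\xi_y^2=\xi^2(1-\xi)(1-m\xi)$ and $L_+=p^2|\mu|(h+\nu^2)$, where

$$
h=-\partial_{yy}-(1+m)(\nu+\tfrac12)(\nu+1)\xi+m(\nu+1)(\nu+2)\xi^2 .
$$

Let $\chi>0$ be the even ground state of $h$. Write its eigenvalue as $-\sigma^2$, with $\sigma=\nu+\delta$ and $\delta>0$. Then $\Lambda=p^2\mu_p\tau\,\delta(\delta+2\nu)$, which is the second formula in Eq. (11). Direct differentiation gives

$$
(h+k^2)\xi^k=(1+m)(k-\nu-\tfrac12)(k+\nu+1)\xi^{k+1}-m(k-\nu-1)(k+\nu+2)\xi^{k+2}. \tag{14}
$$

For $k=\nu+\frac12$ the right side is positive. Its inner product with $\chi$ shows that $\delta<1/2$.

In the variable $\xi$, the only finite singular points of the equation for $\chi$ are the regular ones $0$, $1$ and $1/m$. Decay at infinity selects the Frobenius solution $\chi=\xi^\sigma\sum_{n\ge0}c_n\xi^n$, with $c_0=1$. Near $y=0$, both $\chi$ and $1-\xi=(1-m)y^2/4+\cdots$ are analytic in $y^2$, so $\chi$ is analytic at $\xi=1$. The series therefore converges for $|\xi|<1/m$.

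By Eq. (14), its coefficients satisfy, with $c_{-1}=0$,

$$
\alpha_nc_{n+1}+m\beta_nc_{n-1}=(1+m)c_n,
$$

$$
\alpha_n=\frac{(n+1)(n+1+2\nu+2\delta)}{(n+\delta-\frac12)(n+1+2\nu+\delta)},\qquad
\beta_n=\frac{n+\delta-2}{n+\delta-\frac12}.
$$

Note that $\alpha_{n-1}\beta_n=a_n$. Set $c_n=m^{n/2}d_nw_n$, where $d_0=1$ and $d_{n+1}=d_n\sqrt{a_{n+1}}/\alpha_n$. The recurrence becomes

$$
Jw=\frac{1+m}{\sqrt m}\,w=\frac2{\sqrt\tau}\,w. \tag{15}
$$

Since $d_{n+1}/d_n\to1$, we have $\limsup|w_n|^{1/n}\le\sqrt m<1$. Thus $w\in\ell^2$, and $2/\sqrt\tau>2$ is an eigenvalue of $J$.

To identify this eigenvalue, rewrite Eq. (10) as

$$
a_n=\left[1-\frac{\delta(\delta+2\nu)}{(n+\delta)(n+\delta+2\nu)}\right]\left[1-\frac3{4(n+\delta-1)^2-1}\right]. \tag{16}
$$

This shows that $0<a_2<a_3<\dots<1$. The quadratic form of $J$ is therefore at most $2$ on unit vectors with vanishing first component. By the min-max principle, the spectrum above $2$ consists of at most one eigenvalue. Since the entries of $J$ are nonnegative, $2/\sqrt\tau=\|J\|$ and all $w_n$ are positive.

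It remains to find the range of $\delta$. The continuous map $\tau\mapsto\delta$ is injective, because $\delta$ determines $\tau$. As $\tau\to0$, the bound $\|J\|\le\sqrt{a_1}+2$ forces $a_1\to\infty$, so $\delta\to1/2$.

For the other end, $\alpha_0<0$ and $\alpha_n>0$ for $n\ge1$, so $c_n<0$ for all $n\ge1$. Consequently $\chi(y)\ge\chi(0)\xi^\sigma$. The function $\zeta=-\partial_y\xi^\nu$ is positive for $y>0$ and satisfies $h\zeta=-\nu^2\zeta$, $\zeta(0)=0$ and $\zeta'(0)=\nu(1-m)/2$. Green's identity gives

$$
\tfrac12\nu(1-m)\chi(0)=(\sigma^2-\nu^2)\int_0^\infty\chi\zeta\,dy\ge\nu\delta\,\chi(0).
$$

Hence $\delta\le(1-m)/2$, which tends to $0$ as $\tau\to1$. This proves Result 1.

*Uniqueness of the unstable interval.* We use the idea behind Kingman's convexity theorem for positive matrices [16]. Let $b_n=a_n/[\delta(\delta+2\nu)]$. By Eq. (11),

$$
\sqrt{\frac{2p^2\mu_p}{K_b}}=\max_{\|w\|=1}\;2\sum_{n\ge1}\sqrt{b_n(\delta)}\,w_{n-1}w_n, \tag{17}
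$$

and the maximum is attained at a positive vector. For every $n\ge1$,

$$
\begin{aligned}
\frac{d^2\ln b_n}{d\delta^2}={}&\left[\frac1{(\delta+2\nu)^2}+\frac1{(\delta+n-\frac12)^2}-\frac1{(\delta+\nu+\frac n2)^2}\right]+\left[\frac1{\delta^2}-\frac1{(\delta+n-2)^2}\right]\\
&+\frac1{(\delta+n-\frac32)^2}+\frac1{(\delta+n+2\nu)^2}.
\end{aligned}
$$

The first bracket is positive because $\nu+n/2>\min(2\nu,n-\frac12)$. The second is nonnegative because $|\delta+n-2|\ge\delta$ for $0<\delta<1/2$. Thus every $\sqrt{b_n}$ is strictly convex.

Take $\delta_1\ne\delta_2$ and insert in Eq. (17) the positive maximizer belonging to their midpoint. The value at the midpoint is then strictly below the average of the values at $\delta_1$ and $\delta_2$. The continuous function $K_b^{-1/2}$ is therefore strictly convex.

By Eq. (11), $K_b\to0$ at both ends of $(0,1/2)$. So $K_b$ rises strictly to a single maximum and then falls strictly. Since $N$ is monotone in $\delta$, the statements about the unstable interval follow.

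*The critical coupling.* Let $p=1$ and $z=\tau/4$. For $n\ge2$, let $J^{(n)}$ be the tail of $J$ with off-diagonal entries $\sqrt{a_n},\sqrt{a_{n+1}},\dots$. Let $T_n$ be the upper-left element of $(1-\sqrt z\,J^{(n)})^{-1}$. Eliminating components from Eq. (15) gives

$$
\frac1z=a_1+a_2T_3,\qquad T_n=\frac1{1-a_nzT_{n+1}}. \tag{18}
$$

The Neumann series for $T_n$ has nonnegative coefficients in the variables $a_kz$. The root $z$ of Eq. (18) is therefore unique, and Eq. (16) implies

$$
\frac2{1+\sqrt{1-4a_nz}}\le T_n\le\frac2{1+\sqrt{1-4z}}. \tag{19}
$$

For the three values of $\delta$ in Table I we have $a_6>0.958$. Equation (19) then gives $1.25\le T_6\le1.28$ for $0.1671\le z\le0.1701$. Three steps of Eq. (18) show that $a_1+a_2T_3-1/z$ is positive at the lower end of each listed interval for $1/z$ and negative at the upper end.

TABLE I. Values of Eq. (10) for $p=1$, with the resulting enclosures of $1/z$ and of $1/K_b=9/[4z\delta(\delta+2)]$.

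| $\delta$ | $a_1$ | $a_2$ | $a_3$ | $a_4$ | $a_5$ | $1/z$ | $1/K_b$ |
|---|---|---|---|---|---|---|---|
| 0.3350 | 5.311552 | 0.471064 | 0.81820 | 0.90450 | 0.94037 | (5.8806, 5.8809) | (16.9150, 16.9159) |
| 0.3375 | 5.360234 | 0.472752 | 0.81824 | 0.90440 | 0.94027 | (5.9300, 5.9303) | (16.9126, 16.9136) |
| 0.3400 | 5.410607 | 0.474425 | 0.81827 | 0.90430 | 0.94017 | (5.9811, 5.9814) | (16.9148, 16.9158) |

The function $1/K_b$ is convex and its middle value is the smallest, so its minimum lies between the outer points. On each half of that range, the graph lies above the extension of the chord over the other half. Hence

$$
16.9093=2(16.9126)-16.9159<1/K_c<16.9136,
$$

which proves Eq. (12).

*Weak coupling.* As $\tau\to0$, we have $\delta\to1/2$, $K_b\sim5\tau/36$ and $N\sim\frac89\tau^{3/2}$. This gives the first formula in Eq. (13).

As $\tau\to1$, we have $\delta\to0$, $a_1=4-\frac83\delta+O(\delta^2)$ and $a_2=\frac83\delta+O(\delta^2)$. We also need the limit of $T_3$. All $T_n$ lie in $[1,2]$. Starting the recursion (18) from two values in $[1,2]$ produces, after $j$ steps, values differing by at most $2/(j+2)$. This is because the derivative with respect to the starting value, $\prod a_kzT_k^2$, is largest when all $a_kz=1/4$. In that case the starting values $1$ and $2$ lead to $2-2/(j+2)$ and $2$.

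We may therefore pass to the limit $\delta=0$, $z=1/4$, where the recursion for $n\ge3$ has only one solution in $[1,2]$. Substitution shows that it is $T_n=(2n-3)/(n-1)$, so $T_3\to3/2$. Equation (18) now gives $1-\tau\sim\delta/3$, and hence $K_b\sim\frac23(1-\tau)$. Inserting this in Eq. (9) completes the proof of Result 2.

*Comparison with earlier computations.* Equations (9), (11) and (18) give $K_b\approx0.054$, $0.046$ and $0.037$ at $N=1.5$, $2$ and $2.5$. These values agree with the examples of Ref. [12]. There, $N=1.5$ is unstable and $N=2$ is stable at $K=0.05$, while $N=2$ is unstable and $N=2.5$ is stable at $K=0.04$.

Equation (12) refines the computed value $0.0592$ [5,12]. The first law in Eq. (13) was found for $\gamma=0$ in Ref. [5], and the second replaces the estimate $N_{c2}\sim\kappa^{-1/2}$ proposed there.

For every $\kappa>K_c$, unstable QDs exist precisely when

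$$
\sqrt{\kappa^2-K_c^2}<\gamma<\kappa .
$$

A scan limited to $\gamma/\kappa\le0.99$ misses this strip once $\kappa\ge K_c/\sqrt{1-0.99^2}\approx0.419$. This explains the value $\kappa_{\max}\approx0.4$ of Ref. [12]. No finite coupling stabilizes the whole unbroken phase.

### B. In an optical lattice of arbitrary depth

From now on $p=1$. Let $V$ be any continuous periodic potential with $0\le V\le V_0$. For real $u\in H^1(\mathbb R)$, define

$$
E[u]=\int\Big[\tfrac12u_x^2+Vu^2+u^2\varepsilon(|u|)\Big]dx,\qquad \varepsilon(s)=\tfrac12s^2-\tfrac23s\ge-\tfrac29 .
$$

Let $I(M)$ be the infimum of $E$ under the constraint $\|u\|^2=M$. A *ground-state QD* is a symmetric QD whose profile attains $I(N/2)$. Put $A=\frac12(1+\sqrt{1+4V_0})$ and $B=\sqrt{2V_0+1/2}$.

**Result 3.** *A ground-state QD exists for every $N>0$. Every ground-state QD is stable if at least one of the following holds:*

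$$
K\ge\frac1{16},\qquad N\le\frac{8K^2}{B},\qquad N\ge\frac{27A^4}{K^{3/2}}. \tag{20}
$$

*Every QD with $N<1/(2B)$ is unstable for all sufficiently small $K$. The constant $1/16$ is optimal: for each $K<1/16$, some smooth periodic potential has an unstable ground-state QD.*

Thus, at weak coupling, ground states pass from stability to instability and back in every lattice.

*Existence.* We follow the concentration-compactness method [17] and exclude splitting by a crossing argument of the kind used in Aubry's theory [18].

The function $I$ is continuous. It is also subadditive, since two trial functions can be placed many periods apart. Minimizing sequences can be taken nonnegative and are bounded in $H^1$. A nonzero nonnegative minimizer solves the stationary equation, and it is positive by uniqueness for ordinary differential equations.

Let $\mu_0$ be the bottom of the spectrum of $-\frac12\partial_{xx}+V$, with positive periodic Bloch function $\Phi$. For $u=\Phi g$,

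$$
\int\big[\tfrac12u_x^2+(V-\mu_0)u^2\big]dx=\tfrac12\int\Phi^2g_x^2\,dx. \tag{21}
$$

Take a smooth envelope $g$ of large width $R$, normalized so that $\|u\|^2=M$. Expression (21) is $O(R^{-2})$, the quartic energy is $O(R^{-1})$, and the cubic energy is negative and of order $R^{-1/2}$. Hence $I(M)<\mu_0M$.

A minimizing sequence therefore cannot tend to zero uniformly. After shifts by whole periods, a subsequence converges weakly and locally uniformly to some $u_1\ne0$, with $M_1=\|u_1\|^2\le M$. By the Brezis-Lieb lemma [19], the norm and the energy split asymptotically into those of $u_1$ and those of the remainder. Thus $I(M)\ge E[u_1]+I(M-M_1)$. Subadditivity then shows that $u_1$ attains $I(M_1)$ and that $I(M)=I(M_1)+I(M-M_1)$.

Suppose $M_1<M$. The same argument applied to $M-M_1$ gives a positive minimizer $u_2$, with $\|u_2\|^2=M_2$ and

$$
I(M)=I(M_1)+I(M_2)+I(M-M_1-M_2).
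$$

Subadditivity now forces $I(M_1+M_2)=I(M_1)+I(M_2)$. Shift $u_2$ by enough periods that $u_1-u_2$ takes both signs. The functions $\max(u_1,u_2)$ and $\min(u_1,u_2)$ have the same total norm and total energy as $u_1$ and $u_2$. By subadditivity, each is a minimizer for its own norm.

In particular, $\max(u_1,u_2)$ solves the stationary equation. It coincides with $u_1$ on an open interval, so it has the same $\mu$ and equals $u_1$ everywhere. This contradicts the sign change. Hence $M_1=M$, and a minimizer exists.

*Stability.* The second variation at a minimizer gives Eq. (7). By Eq. (5), it remains to show that $\Lambda\le2K$. For $K\ge1/16$ this follows from Eq. (3).

Testing $L_-\ge0$ on wide functions far from the QD gives $\mu\le V_0$. At the maximum of $\phi$, the stationary equation then yields $\phi^2-\phi\le V_0$, so $\phi\le A$. The identity $\langle\phi,L_-\phi\rangle=0$ gives $\|\phi_x\|\le B\|\phi\|$, and therefore

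$$
\max\phi^2\le\|\phi\|\,\|\phi_x\|\le BN/2 .
$$

Since $-W\le\phi$, Eq. (3) gives $\Lambda\le\sqrt{BN/2}$, which proves the second condition in Eq. (20). If $N<1/(2B)$, then $\phi<1/2$ and $W<0$ everywhere. Equation (3) gives $\Lambda>0$, so the QD is unstable for $K<\Lambda/2$.

For large $N$, let $f$ be real and supported in an interval of length $R$. Apply Eq. (7) to $f-c\phi$, where $c=\langle f,\phi\rangle/M$ and $M=N/2$. Using $L_+\phi=W\phi$, $|W|\le2A^2$ and $|c|\le A\sqrt R\,\|f\|/M$, we obtain

$$
\langle f,L_+f\rangle\ge2c\langle f,W\phi\rangle-c^2\langle\phi,W\phi\rangle\ge-\frac{12A^4R}{N}\|f\|^2 .
$$

Let $g_s(x)=\sqrt{2/R}\cos[\pi(x-s)/R]$ for $|x-s|<R/2$, and $g_s=0$ elsewhere. Every real $u\in H^1$ satisfies the standard localization identity

$$
\int\langle g_su,L_+g_su\rangle\,ds=\langle u,L_+u\rangle+\frac{\pi^2}{2R^2}\|u\|^2 .
$$

Together these give $\Lambda\le\pi^2/(2R^2)+12A^4R/N$. Choose $R=\pi/\sqrt{2K}$. Since $12\pi/\sqrt2<27$, the third condition in Eq. (20) implies $\Lambda\le2K$.

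*Optimality of $1/16$.* The bounds in Eq. (3) meet for a flat profile of height $1/4$. We construct lattices whose ground states approach such a profile.

For small $D$, choose a smooth, even, $D$-periodic function $\Phi$ that is nonincreasing on $[0,D/2]$. Let it equal $1$ on the plateau $|x|\le D/2-2D^2$, and equal $D^2$ for $D/2-D^2\le|x|\le D/2$. Take $M=D/16$ and $V=\Phi''/(2\Phi)$, so that $\mu_0=0$. Adding a constant to make $V$ nonnegative changes neither the minimizers nor $L_\pm$.

As a trial function, take $u=\Phi g$ with $g$ constant for $|x|\le D/2-D^2$, falling linearly to zero at $|x|=D/2$, and zero outside this cell. Equation (21) gives

$$
I(M)/M\le\varepsilon(\tfrac14)+O(D)<0. \tag{22}
$$

Since $\varepsilon\ge-2/9$, a minimizer $\phi=\Phi g$ satisfies $\int\Phi^2g_x^2dx\le4M/9$. The plateau of each cell contains a point $x_0$ with $\phi(x_0)^2\le M/(D-4D^2)$. Because $\Phi$ does not increase away from the plateau, every $x$ in that cell obeys

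$$
\phi(x)\le\phi(x_0)+\int_{\rm cell}\Phi|g_x|\,dx\le\phi(x_0)+\frac D6\le\frac14+O(D).
$$

Now average with the weight $\phi^2/M$. By Eq. (22), the mean of $\varepsilon(\phi)$ is at most $\varepsilon(\frac14)+O(D)$. Since $\varepsilon'\le-1/3$ on $[0,1/3]$ and $\phi\le\frac14+O(D)$, the mean of $|\phi-\frac14|$ is $O(D)$. Finally, $-W=\frac18-2(\phi-\frac14)^2$, so Eq. (3) gives $\Lambda\ge\frac18-O(D)$. This completes the proof of Result 3.

## IV. ON-SITE AND OFF-SITE DROPLETS IN A SHALLOW LATTICE

We now take the OL of Ref. [12], $V=V_0\cos^2(\pi x/D+\theta)$. An even QD is on-site for $\theta=\pi/2$ and off-site for $\theta=0$. With $\tau$ related to $N$ by Eq. (9), define

$$
q=\frac{2\pi}D,\qquad \ell=\frac{3\operatorname{artanh}\sqrt\tau}{2\sqrt\tau},\qquad S(N)=2\sin q\ell-3q\cos q\ell. \tag{23}
$$

**Result 4.** *Fix $D$, $N$ and $K$ with $S(N)\ne0$ and $K\ne K_b(N)$. For all sufficiently small $V_0>0$, the free QD continues to an on-site QD and to an off-site QD, both of norm $N$. The on-site QD is stable if and only if $K>K_b(N)$ and $S(N)>0$. The off-site QD is stable if and only if $K>K_b(N)$ and $S(N)<0$.*

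We use the standard perturbation theory of the translational mode [20]. Let $\phi_0$ be the free profile. At $V_0=0$, the operator $L_+$ is invertible on even functions and $dN/d\mu\ne0$. The implicit function theorem therefore gives an even solution $\phi=\phi_0+O(V_0)$ in $H^2$ with the same norm. It is positive, because it continues the simple isolated ground state of $L_-$. By continuity, $\Lambda\to2K_b(N)$ as $V_0\to0$, and $\langle L_+^{-1}\phi,\phi\rangle$ stays negative.

The zero eigenvalue of $L_+$ moves to a value $\omega$, with an odd eigenfunction close to $\phi_0'$. Differentiating the stationary equation gives $L_+\phi'=-V'\phi$. Projecting on that eigenfunction yields

$$
\omega\|\phi_0'\|^2=\tfrac12\int V''\phi_0^2\,dx+o(V_0)=-\tfrac14V_0q^2\cos2\theta\int\phi_0^2\cos qx\,dx+o(V_0). \tag{24}
$$

If $\omega>0$, then $L_+$ has one negative eigenvalue and Eq. (7) holds. If $\omega<0$, restrict to odd functions, on which $L_-$ is bounded below by a positive constant. The argument with $X(r)$ in Sec. II, now with $G=L_-$, produces a positive eigenvalue of $\mathcal L_0$.

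To evaluate the integral, put $Y_\pm=\sqrt\tau\,(x\pm\ell)/3$. Equation (8) gives

$$
\phi_0=\frac{\sqrt\tau}3(\tanh Y_+-\tanh Y_-),\qquad
\phi_0^2=\frac23\phi_0-\frac\tau9\big(\operatorname{sech}^2Y_++\operatorname{sech}^2Y_-\big).
$$

Using $\int e^{iqx}\operatorname{sech}^2(kx)\,dx=\pi q/[k^2\sinh(\pi q/2k)]$, we find

$$
\int\phi_0^2\cos qx\,dx=\frac{2\pi S(N)}{3\sinh[3\pi q/(2\sqrt\tau)]}. \tag{25}
$$

Equations (5), (24) and (25) prove Result 4.

As $N$ grows, $\ell$ increases from $3/2$ to infinity. Hence $S$ changes sign infinitely often, at $q\ell=\arctan(3q/2)+j\pi$ with integer $j$, and the spacing of these points in $N$ tends to $8D/9$. For the period $D=8$ used in Ref. [12], the first exchanges occur at $N\approx6.39$, $13.52$ and $20.63$. This locates, in the shallow limit, the alternation computed for a single core in Ref. [8]. Because this instability belongs to $\mathcal L_0$, no choice of $\kappa$ or $\gamma$ removes it.

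## V. CONCLUSION AND DISCUSSION

We have obtained the complete spectral stability diagram of the symmetric QDs of Ref. [12] without an OL. The border is Eq. (11). Its convexity proves that there is at most one unstable interval, for QDs and for every competing nonlinearity with $0<p<4$. The solution corrects two earlier conclusions: strong coupling does not protect the whole unbroken phase, and the restabilization norm grows logarithmically at weak coupling.

In an arbitrary OL, ground-state QDs exist at every norm and are stable at small and large norms. The condition $\kappa^2-\gamma^2\ge1/256$ is the optimal lattice-independent guarantee of their stability. In a shallow OL, the sign of $S(N)$ selects the on-site or the off-site state. The simultaneous stability of both types at large $N$, reported in Ref. [12] for $V_0=0.3$, therefore does not extend to all depths.

These results concern spectral stability. Nonlinear stability for $\gamma>0$, where neither the norm nor the energy is conserved, is not established here. The two norm bounds in Eq. (20) are sufficient conditions only, and the exact borders in an OL of finite depth remain open.
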